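# Computing optimal schedules of equal-length jobs on parallel batching machines

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $n$ jobs of equal length, with release dates, and $m$ identical machines that each process up to $b$ jobs at a time. The goal is to minimize total weighted completion time, total tardiness or, more generally, any ordered sum of costs. Polynomial algorithms were known for $m=1$ and for $b=1$. We prove that the problem is strongly polynomial when both $m$ and $b$ are part of the input. For polynomially bounded data, we then minimize total weighted completion time and total tardiness in $n^{2+o(1)}$ time, for all $m$ and $b$. In comparison, the classical algorithms for a single machine take $O(n^7)$ time without batching and $O(n^8)$ time with batching. For arbitrary ordered costs, accessed through evaluations, our running time is $(bn^2)^{1+o(1)}$, and we show that $\Omega(n^2)$ evaluations are necessary. The same algorithms solve the lockmaster's problem with any number of identical chambers.

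**Keywords:** Scheduling · Batching machines · Minimum-cost circulation · Algorithms

## 1 Introduction

Many services are provided to groups of customers, and take the same time whatever the size of the group. An oven heats several items together, a shuttle carries several passengers, and a lock chamber lifts several ships. When customers arrive over time, the operator has to choose between starting now and waiting for further arrivals.

The standard model for this situation is a *batching machine* with jobs of equal length. Two extreme cases are known to be tractable for the usual sum objectives. For one batching machine there is a dynamic program by Baptiste [5]. For many machines without batching there are linear programs by Brucker and Kravchenko [7] and by Kravchenko and Werner [18]. To our knowledge, the complexity of the common generalization has remained unsettled. In this work we settle it, and we also obtain much faster algorithms for both extreme cases.

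Let $f_j(t)$ be the cost of starting job $j$ at time $t$. Functions $f_1,\dots,f_n:\mathbb N\to\mathbb N$ are *ordered* if, with $f_{n+1}=0$, every difference $f_k-f_{k+1}$ is nondecreasing. In particular, every $f_j$ is then nondecreasing. Our problem is the following.

**Equal-length batch scheduling (EBS):** We are given $n$ jobs with release dates $r_j\in\mathbb N$ and ordered costs $f_j$, positive integers $m,b,p$, and an integer $c\ge0$. A *batch* is a set of at most $b$ jobs that start together, at an integer time not before any of their release dates. It occupies one of $m$ identical machines for $p$ time units. Find a schedule of all jobs that minimizes the sum of their costs plus $c$ times the number of batches.

Total weighted completion time corresponds to $f_j(t)=w_j(t+p)$, with $w_1\ge\dots\ge w_n\ge 0$. Total tardiness corresponds to $f_j(t)=\max\{0,t+p-d_j\}$, with due dates $d_1\le\dots\le d_n$.

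For an example, take $m=1$, $b=2$, $p=4$, and two jobs released at times $0$ and $1$. Starting the first job immediately gives total completion time $12$. Waiting for the second job gives $10$.

*Contributions.* We first show that EBS is strongly polynomial. Once the starting times of the batches are fixed, the batches can be filled greedily, so the difficulty lies in choosing these times. We express the cost of the greedy filling through $n$ first-come-first-served queues, and we split each queue into $b$ residue classes. This turns EBS into the dual of a minimum-cost circulation problem.

The resulting network has $O(n^2)$ nodes, but our bound on its number of arcs is $O(bn^3)$. Most of the paper deals with solving the circulation problem without listing these arcs. We repeatedly replace the residual network by a small one that retains at least half of the possible improvement. If $U$ bounds the numbers involved, this gives a deterministic algorithm with running time

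- $n^{2+o(1)}\log^{O(1)}U$ for total weighted completion time and total tardiness, for all $m$ and $b$;
- $(bn^2)^{1+o(1)}\log^{O(1)}U$ for arbitrary ordered costs, for all $m$.

We then extend these bounds to locks with any number of identical chambers and traffic in both directions. Finally, we prove that arbitrary ordered costs require $\Omega(n^2)$ evaluations, already for $m=b=1$. Thus, without batching, the exponent $2$ is optimal for this class of objectives.

*Related work.* For equal-length jobs with release dates and deadlines, feasibility can be decided in $O(n\log n)$ time on one machine [13] and in $O(mn^2)$ time on $m$ machines [22]. Baptiste [4] minimized ordered costs in $O(n^{3m+4})$ time, which is $O(n^7)$ for one machine. The algorithms in [7,18] are polynomial for arbitrary $m$, and round a linear program with $O(n^3)$ variables. Not every objective remains tractable as $m$ grows: minimizing the number of tardy jobs is polynomial for fixed $m$, but NP-hard in general [15].

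On one batching machine, ordered costs can be minimized in $O(n^8)$ time [5]. For arbitrarily many batching machines, the known results that we are aware of concern deadlines and bottleneck objectives. Condotta, Knust and Shakhlevich [10] decide feasibility in $O(n^3\log n)$ time and also minimize maximum lateness. Koehler and Khuller [17] minimize the number of batches in $O(n^3)$ time.

The *lockmaster's problem* asks to minimize the waiting time of ships at a lock [9,21]. It is polynomial for a fixed number of chambers, and strongly NP-hard for an arbitrary number of chambers that may differ from each other [9]. For arbitrarily many identical chambers, one can decide efficiently whether a schedule without any waiting exists [20].

Several of our ingredients have precedents. Dürr and Hurand [12] describe a schedule by cumulative numbers of slots, which makes the machine constraints difference constraints. Anily, Tzur and Wolsey [2] aggregate nested sets of items in a lot-sizing problem with ordered storage costs. Splitting a quantity by remainders to obtain a dual network problem is familiar from the theory of mixing sets [11,19]. Coarse approximations of convex costs appear in [16], and Axiotis et al. [3] minimize decomposable submodular functions by repeatedly solving flow problems that approximate a residual problem.

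### 1.1 Definitions and notation

We write $z^+=\max\{z,0\}$, and we assume without loss of generality that $m,b\le n$. The integer $U\ge2$ bounds $p$, $c$, the release dates, and all values $f_j(t)$ with $t\le\max_i r_i+2np$. Evaluating a cost takes constant time, as does an arithmetic operation on $O(\log(nU))$ bits.

The costs are *piecewise linear* if each $f_j$ is given explicitly as a continuous function with $O(1)$ linear pieces, with integer slopes and breakpoints. This covers total weighted completion time and total tardiness.

The *candidate times* are the numbers $r+ip$ with $r\in\{0,r_1,\dots,r_n\}$ and $0\le i<2n$. For piecewise linear costs, we also include the breakpoints that lie within the range of these numbers. We denote the candidate times by $\theta_1<\dots<\theta_L$, where $L=O(n^2)$, and we set $\theta_{L+1}=\theta_L$. Let $\pi(i)$ be the number of candidate times that are at most $\theta_i-p$.

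Delete the empty batches of a schedule, and shift the others as far left as possible. Every batch then starts at a release date or at the end of its predecessor on the same machine. This gives a standard fact (see, e.g., [4,5]).

**Observation 1.** *Some optimal schedule starts all its batches at candidate times.*

Let $J_k=\{1,\dots,k\}$, and let $R_k(i)$ be the number of jobs of $J_k$ released at or before $\theta_i$, with $R_k(0)=0$. We *rank* the jobs of $J_k$ from $1$ to $k$ by release date, breaking ties arbitrarily. We define $\alpha(k,\ell)$ so that the job of rank $\ell$ in $J_k$ is released at $\theta_{\alpha(k,\ell)}$. For $\ell>k$, we set $\alpha(k,\ell)=L+1$. Finally, let
$$g_k=f_k-f_{k+1},\qquad \omega_k(i)=g_k(\theta_{i+1})-g_k(\theta_i)\quad(1\le i\le L).$$
Since the costs are ordered, $\omega_k(i)\ge0$ and $\sum_i\omega_k(i)\le U$.

We use two results on networks with $N$ nodes, $M$ arcs, and integer costs of absolute value at most $C$, where $C\geq 2$.

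- **(F1)** A minimum-cost circulation can be computed with $O(NM\log N\log(NC))$ arithmetic operations [14].
- **(F2)** If capacities and demands are integers of absolute value at most $D$, where $D\geq 2$, an integral minimum-cost flow can be computed deterministically in $M^{1+o(1)}\log D\log C$ time [6, Theorem 1.1]. This builds on the randomized algorithm of [8].

## 2 The case of a fixed timetable

In this section, the starting times of the batches are given.

**Definition 1.** *A* timetable *is an integer vector $x=(x_0,\dots,x_L)$ with $x_0\le\dots\le x_L$. It starts $x_i-x_{i-1}$ batches at time $\theta_i$, and these batches are numbered $x_{i-1}+1,\dots,x_i$.*

Adding a constant to all entries only changes the numbering. Exactly $x_i-x_{\pi(i)}$ batches are running just after time $\theta_i$. Assigning batches to free machines in chronological order gives the following.

**Observation 2.** *The batches of $x$ fit on $m$ machines if and only if $x_i-x_{\pi(i)}\le m$ for all $i\ge1$.*

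### 2.1 Filling the batches

The *priority rule* visits the batches in order. It puts into each batch as many released, unassigned jobs as possible, preferring smaller indices. To analyze it, set $Q_k(0)=0$ and
$$Q_k(i)=\big(Q_k(i-1)+R_k(i)-R_k(i-1)-b(x_i-x_{i-1})\big)^+. \tag{1}$$

**Lemma 1.** *All jobs can be assigned to the batches of $x$ if and only if $Q_n(L)=0$. In that case, the priority rule minimizes the sum of the job costs, and the minimum is*
$$\sum_{j=1}^n f_j(r_j)+\sum_{k=1}^n\sum_{i=1}^L\omega_k(i)\,Q_k(i).$$

*Proof.* We say that a job *waits at $i$* if it is released at or before $\theta_i$, but is not started at or before $\theta_i$. At time $\theta_i$, exactly $R_k(i)-R_k(i-1)$ jobs of $J_k$ are released, and at most $b(x_i-x_{i-1})$ are started. By induction, in every assignment at least $Q_k(i)$ jobs of $J_k$ wait at $i$.

The priority rule starts as many jobs of $J_k$ as possible at every time. Hence it attains this bound for all $k$ and $i$ simultaneously. Taking $k=n$ and $i=L$ proves the first claim.

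Since $f_j=g_j+\dots+g_n$, the cost of job $j$ is
$$f_j(r_j)+\sum_{i:\ j\text{ waits at }i}\ \sum_{k\ge j}\omega_k(i).$$
When we sum over $j$, the coefficient of $\omega_k(i)$ is the number of jobs of $J_k$ that wait at $i$. As $\omega_k(i)\ge0$, the second claim follows. ∎

### 2.2 Counting the waiting jobs

The coefficient $b$ in (1) prevents a direct network formulation. We remove it by means of the numbers
$$\hat y_{k,\ell}=1+\max\{x_{\alpha(k,\ell)-1},\ \hat y_{k,\ell-b}\}\qquad(1\le\ell\le k\le n), \tag{2}$$
where the second term of the maximum is omitted if $\ell\le b$.

**Lemma 2.** *For all $k$ and all $i\ge1$,*
$$Q_k(i)=\sum_{\ell:\ \alpha(k,\ell)\le i<\alpha(k,\ell+b)}(\hat y_{k,\ell}-x_i)^+.$$
*Moreover, $Q_n(L)=0$ if and only if $\hat y_{n,n}\le x_L$.*

*Proof.* Fix $k$ and ignore the jobs outside $J_k$. Append sufficiently many fictitious batches, numbered $x_L+1,x_L+2,\dots$, after time $\theta_L$. Fill the batches in order, now preferring smaller *ranks*. This rule also starts as many jobs of $J_k$ as possible at every time, so exactly $Q_k(i)$ jobs wait at $i$.

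Let $\beta_\ell$ be the number of the batch that receives the job of rank $\ell$. We claim that $\beta_\ell=\hat y_{k,\ell}$. The release date of the job gives $\beta_\ell\ge x_{\alpha(k,\ell)-1}+1$. The sequence $\beta$ is nondecreasing and a batch holds at most $b$ jobs, so $\beta_\ell\ge\beta_{\ell-b}+1$ if $\ell>b$.

Suppose that $\beta_\ell>x_{\alpha(k,\ell)-1}+1$. Then batch $\beta_\ell-1$ was available to the job, so it holds $b$ jobs of smaller rank. One of them has rank at most $\ell-b$. Thus $\ell>b$ and $\beta_{\ell-b}\ge\beta_\ell-1$. We conclude that $\beta$ satisfies (2), which proves the claim. The last statement of the lemma follows, since $\hat y_{n,n}\le x_L$ means that no fictitious batch is used when $k=n$.

We now know that $Q_k(i)$ counts the ranks $\ell'\le R_k(i)$ with $\hat y_{k,\ell'}>x_i$. Divide the ranks $1,\dots,R_k(i)$ into residue classes modulo $b$. The largest members of the classes are the ranks $\ell$ with $\ell\le R_k(i)<\ell+b$. These are exactly the ranks in the sum.

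Consider the class whose largest member is $\ell$. By (2), the values $\hat y_{k,\ell'}$ strictly increase along the class. Every member $\ell'$ satisfies $x_{\alpha(k,\ell')-1}\le x_i$. Therefore, if $\hat y_{k,\ell'}\ge x_i+2$, then $\ell'>b$ and $\hat y_{k,\ell'-b}=\hat y_{k,\ell'}-1$. It follows that the values exceeding $x_i$ in this class are precisely $x_i+1,\dots,\hat y_{k,\ell}$. The class thus contributes $(\hat y_{k,\ell}-x_i)^+$ waiting jobs. ∎

## 3 A strongly polynomial algorithm

We now treat the timetable as unknown. Let (IP) be the problem of minimizing
$$\Phi(x,y)=c\,(x_L-x_0)^++\sum_{1\le\ell\le k\le n}\ \sum_{i=\alpha(k,\ell)}^{\alpha(k,\ell+b)-1}\omega_k(i)\,(y_{k,\ell}-x_i)^+$$
over integer vectors $x,y$ subject to the following conditions:

- **(C1)** $x_{i-1}\le x_i$, for $1\le i\le L$.
- **(C2)** $x_i\le x_{\pi(i)}+m$, for $1\le i\le L$.
- **(C3)** $y_{k,\ell}\ge x_{\alpha(k,\ell)-1}+1$ and, if $\ell>b$, also $y_{k,\ell}\ge y_{k,\ell-b}+1$.
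- **(C4)** $y_{n,n}\le x_L$.

**Lemma 3.** *The program (IP) has an optimal solution. If $\Phi^*$ is its value, the optimal cost of EBS is $\Phi^*+\sum_jf_j(r_j)$. For every optimal solution $(x,y)$, the priority rule applied to $x$ gives an optimal schedule.*

*Proof.* Let $(x,y)$ be feasible. By (C3) and induction, $y\ge\hat y$. Then (C4) and Lemma 2 give $Q_n(L)=0$. By Observation 2 and Lemmas 1 and 2, the priority rule produces a feasible schedule of cost
$$\sum_jf_j(r_j)+\Phi(x,\hat y)\ \le\ \sum_jf_j(r_j)+\Phi(x,y).$$

Conversely, let $x$ be the timetable of an optimal schedule as in Observation 1. By the same statements, $(x,\hat y)$ is feasible for (IP), and the cost of that schedule is at least $\sum_jf_j(r_j)+\Phi(x,\hat y)$. ∎

In particular, $0\le\Phi^*\le2nU$. Given $x$, the schedule can be produced in $O(n^2)$ time, because empty batches can be skipped.

We define a network $G$ with one node for each variable. We write $u=(x,y)$, and $u_v$ for the variable of node $v$. There are two types of arcs:

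- Each constraint, written as $u_w-u_v\le\gamma$, gives an *unbounded* arc $v\to w$ of cost $\gamma$ and infinite capacity.
- Each term $\kappa\,(u_w-u_v)^+$ of $\Phi$ gives a *bounded* arc $v\to w$ of cost $0$ and capacity $\kappa$.

Let $B$ be one plus the total capacity of the bounded arcs, so $B=O(n^2U)$. We write $\gamma(\varphi)$ for the cost of a circulation $\varphi$. The residual network $G_\varphi$ contains the unsaturated arcs and, with negated costs, the reversals of the arcs that carry flow. A *potential* for a network is an integer vector $u$ with $u_w-u_v\le\gamma$ for each of its arcs $v\to w$, where $\gamma$ is the cost of the arc. If there is no negative cycle, we obtain a potential by adding a source with zero-cost arcs to all nodes and taking distances from it.

The next lemma is the usual duality for circulations [1], in the form that we need.

**Lemma 4.**
*(a) If $u$ is a potential for $G_\varphi$, then $u$ is optimal for (IP) and $\gamma(\varphi)=-\Phi^*$.*
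*(b) The minimum cost of a circulation in $G$ is $-\Phi^*$. It is attained by an integral circulation with flow at most $B$ on every arc.*

*Proof.* (a) Let $u$ be any feasible solution of (IP). By flow conservation,
$$\gamma(\varphi)=\sum_{a=(v\to w)}(\gamma_a+u_v-u_w)\,\varphi_a.$$
The term of an unbounded arc is nonnegative. The term of a bounded arc of capacity $\kappa$ is at least $-\kappa(u_w-u_v)^+$. Hence $\gamma(\varphi)\ge-\Phi(u)$.

Now let $u$ be a potential for $G_\varphi$. It is feasible, because $G_\varphi$ contains all unbounded arcs. The constraint of an unbounded arc that carries flow is tight. A bounded arc is saturated if $u_w>u_v$, and empty if $u_w<u_v$. Thus all the estimates above are equalities, and $u$ is optimal.

(b) Since (IP) is feasible, every cycle of unbounded arcs has nonnegative cost. Decompose a circulation into simple cycles, and discard the cycles of this type. Each remaining cycle uses a bounded arc, so together they carry at most $B$ units. Therefore, replacing infinite capacities by $B$ does not change the minimum cost, and the modified network has an integral optimum $\varphi$. As $\varphi$ is also optimal in $G$, the network $G_\varphi$ has no negative cycle, and (a) applies. ∎

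The network $G$ has $O(n^2)$ nodes. For each pair $k,i$, at most $b$ ranks $\ell$ contribute a term to $\Phi$, so there are $O(bn^3)$ arcs. Their costs are at most $n$ in absolute value. We compute an optimal circulation by (F1), and a potential for its residual network by the Bellman–Ford algorithm. Lemmas 3 and 4 give our first result.

**Theorem 1.** *EBS can be solved in strongly polynomial time, with $O(bn^5\log^2n)$ arithmetic operations and cost evaluations.*

## 4 An almost quadratic algorithm

In this section, we solve (IP) without constructing all of $G$.

### 4.1 Foundations of the algorithm

The arcs of (C1) form a path $x_L\to x_{L-1}\to\dots\to x_0$, which we call the *spine*. We draw $x_0$ on the left. Thus any amount of flow can move left along the spine at no cost.

The bounded arcs entering a node $y_{k,\ell}$ form a *fan*. Arcs that belong neither to the spine nor to a fan are *ordinary*. In this subsection and the next, we only use the following properties of a fan: its arcs have cost $0$ and a common head, their tails are on the spine, and their total capacity $W$ is at most $U$.

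For the analysis, we divide the arcs of a fan into $W$ *unit arcs* of capacity one. We number them $1,\dots,W$ by the left-to-right order of their tails, and we denote the tail of unit arc $s$ by $\operatorname{tail}(s)$.

**Definition 2.** *An integral circulation is* packed *if, in every fan, it uses exactly the unit arcs $1,\dots,\lambda$, for some $\lambda\ge0$. We call $\lambda$ the* load *of the fan.*

Let $s_e=2^{e+1}-1$ for $e\ge0$.

**Definition 3.** *Let $\varphi$ be packed. The* reduced network *$H(\varphi)$ contains the arcs of $G_\varphi$ that come from ordinary arcs and spine arcs, with infinite capacities replaced by $B$. For every fan, with head $v$, total capacity $W$ and load $\lambda$, and for every $e\ge0$, it also contains the following* shortcuts *of cost $0$ and capacity $2^e$:*

- *a* forward *shortcut $\operatorname{tail}(\lambda+s_e)\to v$, if $\lambda+s_e\le W$;*
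- *a* backward *shortcut $v\to\operatorname{tail}(\lambda+1-s_e)$, if $s_e\le\lambda$.*

Each fan has $O(\log U)$ shortcuts. We first show that every improvement found in $H(\varphi)$ can be carried out in $G$.

**Lemma 5.** *Let $\psi$ be an integral circulation in $H(\varphi)$. Then $G$ has a packed circulation of cost $\gamma(\varphi)+\gamma(\psi)$ with the following properties. On the ordinary arcs, it is $\varphi$ augmented by $\psi$. The load of each fan changes by the net flow that $\psi$ sends into its head along its shortcuts.*

*Proof.* The $e$th forward shortcut of a fan carries at most $2^e$ units. Give each of them its own unit arc among $\lambda+2^e,\dots,\lambda+s_e$. These $2^e$ arcs are unused in $\varphi$, and their tails can be reached from $\operatorname{tail}(\lambda+s_e)$ along the spine. We send each unit along the spine and then through its unit arc.

Similarly, give each unit on the $e$th backward shortcut its own unit arc among $\lambda+1-s_e,\dots,\lambda+1-2^e$. These arcs are used in $\varphi$. The unit traverses its arc in reverse, and then follows the spine to $\operatorname{tail}(\lambda+1-s_e)$.

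Different shortcuts receive disjoint sets of unit arcs. Hence we obtain a circulation in $G_\varphi$ of cost $\gamma(\psi)$, and we augment $\varphi$ by it.

It remains to pack the result. While some fan uses a unit arc $s'$ but not a unit arc $s<s'$, we divert that unit along the spine and through $s$. This preserves the cost, the total flow in each fan, and the flows on ordinary arcs. ∎

In the other direction, $H(\varphi)$ retains at least half of the possible improvement. We define the *gap* of $\varphi$ as $\Delta(\varphi)=\gamma(\varphi)+\Phi^*$. By Lemma 4(b), it is nonnegative.

**Lemma 6.** *The minimum cost of a circulation in $H(\varphi)$ is at most $-\Delta(\varphi)/2$.*

*Proof.* Let $\varphi^*$ be the circulation of Lemma 4(b). We regard $(\varphi^*-\varphi)/2$ as a fractional circulation in $G_\varphi$. Its cost is $-\Delta(\varphi)/2$. It puts at most $1/2$ on each residual unit arc, and at most $B/2$ on each unbounded arc. We reroute its flow on unit arcs, fan by fan.

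Consider an unused unit arc $\lambda+s$, and choose $e$ with $s_e\le s<s_{e+1}$. The $e$th forward shortcut exists, because $\lambda+s_e\le\lambda+s\le W$. We send the flow of the unit arc along the spine from $\operatorname{tail}(\lambda+s)$ to $\operatorname{tail}(\lambda+s_e)$, and then through this shortcut.

Next consider the reversal of a used unit arc $\lambda+1-s$, again with $s_e\le s<s_{e+1}$. The $e$th backward shortcut exists, because $s_e\le s\le\lambda$. We send the flow through this shortcut, and then along the spine from $\operatorname{tail}(\lambda+1-s_e)$ to $\operatorname{tail}(\lambda+1-s)$.

In either direction, the $e$th shortcut serves at most $s_{e+1}-s_e=2^{e+1}$ unit arcs. It therefore carries at most $2^e$. There are fewer than $B$ unit arcs in total, so the flow on a spine arc increases by at most $B/2$ and remains at most $B$. We have obtained a circulation in $H(\varphi)$, and the cost has not changed. ∎

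The reduced network also suffices to recover a schedule.

**Lemma 7.** *Every potential for $H(\varphi)$ is an optimal solution of (IP).*

*Proof.* By Lemma 4(a), it is enough to show that a potential $u$ for $H(\varphi)$ is a potential for $G_\varphi$. Only the unit arcs need to be checked. The spine belongs to $H(\varphi)$, so the values of $u$ on it are nondecreasing from left to right.

Consider a fan with head $v$ and load $\lambda$. If $\lambda<s\le W$, the forward shortcut with $e=0$ gives
$$u_v\le u_{\operatorname{tail}(\lambda+1)}\le u_{\operatorname{tail}(s)}.$$
If $1\le s\le\lambda$, the backward shortcut with $e=0$ gives
$$u_{\operatorname{tail}(s)}\le u_{\operatorname{tail}(\lambda)}\le u_v.$$
These are the required inequalities. ∎

### 4.2 Algorithm

The three lemmas lead to the following procedure.

> **Algorithm 1.** Equal-length batch scheduling
>
> 1. Let $\varphi$ be the zero circulation.
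> 2. Construct $H(\varphi)$, and compute an integral minimum-cost circulation $\psi$ in it.
> 3. If $\gamma(\psi)<0$, replace $\varphi$ by a packed circulation of cost $\gamma(\varphi)+\gamma(\psi)$, and go to line 2.
> 4. Compute a potential $(x,y)$ for $H(\varphi)$.
> 5. Return the schedule obtained from $x$ by the priority rule.

**Lemma 8.** *Algorithm 1 returns an optimal schedule after $O(\log(nU))$ rounds.*

*Proof.* The zero circulation is packed, and its gap is $\Phi^*=O(nU)$. Line 3 can be performed by Lemma 5, and it reduces the gap by a factor of at least two by Lemma 6. The gap is a nonnegative integer, which bounds the number of rounds. When line 4 is reached, $H(\varphi)$ has no negative cycle, so it has a potential. Lemmas 7 and 3 complete the proof. ∎

### 4.3 Efficient implementation of Algorithm 1

We store $\varphi$ by the loads of the fans and the flows on all other arcs. The capacities of consecutive arcs in a fan telescope. More generally,
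$$\sum_{k=k_1}^{k_2}\sum_{i=i_1}^{i_2}\omega_k(i)=(f_{k_1}-f_{k_2+1})(\theta_{i_2+1})-(f_{k_1}-f_{k_2+1})(\theta_{i_1}). \tag{3}$$
Thus $\operatorname{tail}(s)$ can be found by binary search, and each shortcut can be constructed in $O(\log n)$ time.

In line 3, Lemma 5 gives the new loads and the new flows on ordinary arcs directly. The delicate part is the spine. Let $\operatorname{out}(i)$ be the total flow on the fan arcs that leave $x_i$. Once these numbers are known, the spine flows follow from flow conservation at $x_0,x_1,\dots$, in this order. We now explain how to compute them without visiting all fan arcs.

#### Case of piecewise linear costs

A packed circulation saturates a prefix of the arcs of each fan, and partly uses at most one further arc. We locate this arc by binary search and record its flow separately.

All breakpoints are candidate times. Hence the saturated prefix divides into $O(1)$ ranges on which $\omega_k(i)=\sigma\,(\theta_{i+1}-\theta_i)$, where $\sigma$ is a slope of $g_k$. For each range, we add $\sigma$ to an array at the first index of the range, and subtract it just after the last index. After processing all fans, we take prefix sums and multiply the $i$th one by $\theta_{i+1}-\theta_i$. Adding the separately recorded flows gives all values $\operatorname{out}(i)$. The total time is $O(n^2\log n)$.

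#### Case of arbitrary ordered costs

Here we first rearrange the circulation so that (3) applies to the saturated arcs. This requires a small modification of $G$.

A *period* is a maximal set $I\subseteq\{1,\dots,L\}$ of consecutive indices on which $R_n$ is constant. There are at most $n+1$ periods. Fix one of them, and abbreviate $R_k=R_k(i)$ for $i\in I$.

For $0\le\rho<b$, the *grid* $(I,\rho)$ has a column for each $i\in I$ and a row for each $k$ with $R_k>\rho$. These rows form a suffix of $1,\dots,n$. The *head* of row $k$ is $v_k=y_{k,R_k-\rho}$. The cell in row $k$ and column $i$ holds the bounded arc $x_i\to v_k$, of capacity $\omega_k(i)$.

Every fan arc lies in exactly one grid. From now on, we treat each row of each grid as a separate fan. There are $O(bn^2)$ such fans. For each grid, we also add the following conditions to (IP), and the corresponding ordinary arcs $v_{k+1}\to v_k$ to $G$:

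- **(C5)** $y_{k,R_k-\rho}\le y_{k+1,R_{k+1}-\rho}$, for consecutive rows $k,k+1$.

Lemma 3 remains valid, because $\hat y$ satisfies (C5). Indeed, unrolling (2) gives
$$\hat y_{k,R_k-\rho}=\max_{e\ge0:\ \rho+eb<R_k}\big(x_{\alpha(k,R_k-\rho-eb)-1}+e+1\big).$$
The index $\alpha(k,R_k-\rho-eb)$ corresponds to the $(\rho+eb+1)$th latest release date among the jobs of $J_k$ released so far. Passing from $J_k$ to $J_{k+1}$ can only increase this index and enlarge the range of $e$. Lemmas 4–8 apply to the modified network with the same proofs.

We order the unit arcs of a grid by increasing column, then by *decreasing* row, and then by their number within the fan.

**Definition 4.** *A* pile *is a set of consecutive rows of a grid in which every used unit arc precedes every unused one. A* front *of the pile is a column $\tau$ such that, in these rows, all columns before $\tau$ are saturated and all columns after $\tau$ are empty.*

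The flow in a pile is determined by its rows and its total load. A front can be found in $O(\log n)$ time by binary search, using (3). In a packed circulation, every single row is a pile.

**Lemma 9.** *Let $S$ and $S'$ be piles with fronts $\tau$ and $\tau'$, where the rows of $S'$ immediately follow those of $S$. If $\tau\ge\tau'$, the circulation can be changed so that $S\cup S'$ is a pile. The change preserves the cost and the total load of $S\cup S'$, and affects only these rows, the spine, and the arcs of (C5).*

*Proof.* Initially, every used unit arc of $S'$ precedes every unused unit arc of $S$. Indeed, the former lies in a column at most $\tau'$, the latter lies in a column at least $\tau$, and within a column the rows of $S'$ come first.

Suppose that the last used unit arc of $S$, in row $k$ and column $i$, comes after the first unused unit arc of $S'$, in row $k'$ and column $i'$. Then $k'>k$ and $i'\le i$. We remove the unit from the first of these arcs. We send it instead along the spine from $x_i$ to $x_{i'}$, through the unused arc to $v_{k'}$, and along arcs of (C5) to $v_k$. All these arcs have cost $0$.

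Both $S$ and $S'$ remain piles. The property in the first paragraph is preserved, because the new last used arc of $S'$ precedes the new first unused arc of $S$. Each step decreases the load of $S$, so the process ends. At that point, every used unit arc of $S$ also precedes every unused unit arc of $S'$. Hence $S\cup S'$ is a pile. ∎

The algorithm does not perform these unit steps. It only adds the two loads and finds a new front. We scan the rows of a grid in increasing order and keep the piles on a stack. Whenever the top two piles satisfy the condition of Lemma 9, we merge them. This is the familiar procedure of pooling adjacent violators. It takes $O(n\log n)$ time, and it ends with piles whose fronts are strictly increasing. The circulation is still packed, since each row of a pile uses an initial segment of its unit arcs.

It remains to read off the flows. Consider a pile with last row $k_2$ and front $\tau$. Let $\mu$ be its flow in column $\tau$, which is its load minus the capacity of its earlier columns. The load of its row $k$ is
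$$\sum_{i\in I,\ i<\tau}\omega_k(i)+\min\Big\{\omega_k(\tau),\ \Big(\mu-\sum_{k'=k+1}^{k_2}\omega_{k'}(\tau)\Big)^+\Big\}.$$
The flow on the arc $v_{k+1}\to v_k$ of this grid increases by the amount by which the merges decreased the total load of the rows up to $k$.

Finally, column $i$ is saturated in the piles with front greater than $i$, and these piles form a suffix of the rows. It is empty in the piles with front smaller than $i$. At most one pile has front $i$. By (3), the contribution of the grid to $\operatorname{out}(i)$ can therefore be computed in constant time.

A grid takes $O(n\log n+|I|)$ time, so all grids together take $O(bn^2\log n)$ time.

#### Computing the potential

In line 4, let $N$ be the number of nodes of $H(\varphi)$. We add a source with zero-cost arcs to all nodes, and set all capacities to $N$. Using (F2), we send one unit from the source to every node at minimum cost.

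Let $d(v)$ be the distance from the source to $v$. The cost of any such flow is $\sum_v d(v)$ plus the sum, over all arcs $v\to w$, of the flow times the nonnegative number $\gamma+d(v)-d(w)$. A shortest-path tree attains $\sum_vd(v)$. Hence every arc that carries flow in the optimum satisfies $d(w)=d(v)+\gamma$. All nodes are reachable along such arcs, so one graph search finds the potential $d$.

#### Total running time

Let $F=n^2$ for piecewise linear costs, and $F=bn^2$ otherwise. The reduced network has $O(F\log U)$ arcs, whose costs are $O(n)$ in absolute value.

In each round, the flow on an ordinary arc increases by at most $B$ through $\psi$, and by at most $B$ through merges. By flow conservation, the flow on a spine arc is at most the total flow on the arcs outside the spine. Thus all capacities remain polynomial in $nU$. By (F2) and the bounds above, each round takes $F^{1+o(1)}\log^{O(1)}U$ time, and so do lines 4 and 5. Together with Lemma 8, this proves our main result.

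**Theorem 2.** *For all $m$ and $b$, EBS can be solved deterministically*

*(a) in $n^{2+o(1)}\log^{O(1)}U$ time for piecewise linear ordered costs, in particular for total weighted completion time and total tardiness;*

*(b) in $(bn^2)^{1+o(1)}\log^{O(1)}U$ time for arbitrary ordered costs.*

## 5 Locks with identical chambers

A lock has two sides, $0$ and $1$, and $m$ identical chambers. Each of $n$ ships arrives at a given side at a given time $r_j$. A *lockage* starts at a time in $\mathbb N$ and moves a chamber to the opposite side in $p$ time units. It carries at most $b$ of the ships waiting at its side of departure. It costs $c$, even if it is empty.

Ship $j$ costs $f_j(t)$ if its lockage starts at time $t$. We assume that the costs of the ships on each side are ordered, as is the case for weighted waiting time, up to additive constants. The goal is to transfer all ships at minimum total cost. The initial sides of the chambers may be prescribed or free.

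Empty lockages can now be useful, but we need few of them. We can delete two consecutive empty lockages of a chamber, and also an empty lockage at the end of its sequence. At most $2n$ lockages remain, and they use at most $n$ chambers. We may therefore assume that $m\le2n$, keeping at most $n$ chambers on each side if the initial sides are prescribed. After shifting to the left, each lockage starts at time $0$, at an arrival time, or at the end of its predecessor. Thus all lockages start at candidate times.

Let $x^0$ and $x^1$ be timetables for the lockages that leave sides $0$ and $1$. We are free to add a constant to $x^1$. We use this freedom to make $x^1_0-x^0_0$ equal to the number $m_0$ of chambers that are initially on side $0$. Set $\pi(0)=0$.

**Lemma 10.** *The timetables $x^0,x^1$ can be executed by $m$ chambers, exactly $m_0=x^1_0-x^0_0$ of which start on side $0$, if and only if*
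$$x^0_i\le x^1_{\pi(i)}\quad\text{and}\quad x^1_i\le x^0_{\pi(i)}+m\qquad(0\le i\le L). \tag{4}$$

*Proof.* For $i=0$, the conditions say that $0\le m_0\le m$. Just after the departures at time $\theta_i$, the number of idle chambers on side $0$ is
$$m_0+(x^1_{\pi(i)}-x^1_0)-(x^0_i-x^0_0)=x^1_{\pi(i)}-x^0_i.$$
On side $1$, it is
$$m-m_0+(x^0_{\pi(i)}-x^0_0)-(x^1_i-x^1_0)=m+x^0_{\pi(i)}-x^1_i.$$
These numbers must be nonnegative. Conversely, if they are, we can process the lockages chronologically and always find an idle chamber on the correct side. ∎

We take one copy of (IP) for the ships of each side, and we add the two objective functions. A side without ships has no $y$-variables. We replace (C2) by (4). If $m_0$ is prescribed, we add two inequalities that fix $x^1_0-x^0_0$. We also require $x^s_L-x^s_0\le2n$ for $s=0,1$, so that the output has $O(n)$ lockages. The proof of Lemma 3 applies, with Lemma 10 in place of Observation 2.

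All new conditions are difference constraints, and they give ordinary arcs with costs $O(n)$ in absolute value. The network now has two node-disjoint spines, and the tails of each fan and of each grid lie on one of them. Sections 3 and 4 use no property of the arcs of (C2) other than their number and the size of their costs. Hence the algorithms apply, with the spine flows computed separately for each side.

**Theorem 3.** *The lockmaster's problem with any number of identical chambers, any common capacity, and ordered costs on each side can be solved within the bounds of Theorems 1 and 2.*

## 6 Lower bound

We finally show that the exponent in Theorem 2(b) cannot be improved for $b=1$. We construct an instance with many optimal schedules, and then change a single cost value.

Let $h\ge1$, and set
$$n=2h+2,\qquad m=b=1,\qquad c=0,\qquad p=h+1,\qquad Z=(h+2)p,\qquad A=\tfrac{h(h+1)}2.$$
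In order of increasing index, the jobs are:

- *special* jobs $a_h,a_{h-1},\dots,a_1$, where $a_i$ is released at time $i(p+1)$;
- two *fillers*, released at time $0$;
- *final* jobs $z_0,\dots,z_{h-1}$, released at time $Z$.

The job with index $j$ has *basic cost* $(n+1-j)(t-Z)^+$. In particular, the coefficient for $z_\ell$ is $h-\ell$. The special job $a_i$ also has the *extra cost*
$$A\cdot\big|\{i':\ 1\le i'\le i,\ t>i'(p+1)\}\big|.$$
Every $g_k$ is the sum of $(t-Z)^+$ and a nondecreasing function, so the costs are ordered. We call $a_i$ *punctual* if it starts at its release date. Its extra cost is $A(i-1)$ if it is punctual, and $Ai$ otherwise.

**Lemma 11.** *For every $\delta\in\{1,\dots,h\}$, some optimal schedule starts each $z_\ell$ at time $Z+\ell p+\delta$.*

*Proof.* Take any schedule, with starting times $t_0<\dots<t_{n-1}$. The numbers $t_e-ep$ are nonnegative and nondecreasing. Let $\eta=t_{h+1}-(h+1)p$. Then $t_{h+2+\ell}\ge Z+\ell p+\eta$ for $0\le\ell<h$. The coefficients of the basic costs are distinct positive integers, so the total basic cost is at least
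$$\sum_{\ell=0}^{h-1}(h-\ell)(\ell p+\eta)=K+A\eta,\qquad\text{where }K=\sum_{\ell=0}^{h-1}(h-\ell)\ell p.$$

We claim that at most $\eta$ special jobs are punctual. This is clear if $\eta\ge h$. Otherwise, let $a_i$ be punctual. It starts at time $ip+i<(h+1)p$, so this time is some $t_e$ with $e\le h$. Since $0\le t_e-ep\le\eta<p$, taking remainders modulo $p$ gives $i=t_e-ep\le\eta$. The claim follows.

The total extra cost is therefore at least $K'+A(h-\eta)$, where $K'=A\sum_{i=1}^h(i-1)$. Hence every schedule costs at least $K+K'+Ah$.

Given $\delta$, start one filler at time $0$, and start $a_1,\dots,a_\delta$ punctually. Then process, without idle time, the other filler, the jobs $a_{\delta+1},\dots,a_h$, and the jobs $z_0,\dots,z_{h-1}$. For $i>\delta$, job $a_i$ starts at $(i+1)p+\delta$, which is after its release date and before $Z$. Both fillers start before $Z$, and $z_\ell$ starts at $Z+\ell p+\delta$. The cost is $(K+A\delta)+(K'+A(h-\delta))$, which matches the lower bound. ∎

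**Theorem 4.** *Suppose that the costs can only be accessed by evaluating $f_j(t)$ for chosen $j$ and $t$. Every algorithm that solves EBS with probability at least $2/3$ makes $\Omega(n^2)$ evaluations in the worst case. This holds even for $m=b=1$, $c=0$ and $U=n^{O(1)}$.*

*Proof.* For each of the $h^2$ pairs $(\ell,\delta)$ with $0\le\ell<h$ and $1\le\delta\le h$, we define a *variant* of the instance. In it, the cost of starting $z_\ell$ at time $Z+\ell p+\delta$ is decreased by one. This value remains nonnegative. From time $Z$ on, every $g_k$ increases by at least one per time unit, and the modification changes each such increment by at most one. Thus the costs remain ordered.

By Lemma 11, the optimum of the variant is one less than the original optimum. Every optimal schedule of the variant must therefore start $z_\ell$ at time $Z+\ell p+\delta$.

Consider a deterministic algorithm that makes at most $q$ evaluations, and run it on the original instance. It evaluates the modified value of at most $q$ variants. On every other variant, it returns the same output as on the original instance. This output gives each final job only one starting time, so it is optimal for at most $h$ variants. Hence the algorithm solves at most $q+h$ of the $h^2$ variants.

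For a randomized algorithm, we apply this bound to every fixed outcome of its random choices and take the average. We obtain $q+h\ge2h^2/3$, so $q=\Omega(n^2)$. ∎

## 7 Open problems

Theorem 4 concerns costs that are only available through evaluations. It does not exclude a subquadratic algorithm for total weighted completion time or total tardiness. Our method does not give one, because it lists all candidate times and keeps a node for every pair $(k,\ell)$.

We also do not know whether the factor $b$ in Theorem 2(b) is necessary. It arises only from computing the flows on the spine. Finally, it would be interesting to obtain an almost quadratic bound that does not depend on $U$.
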